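\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ten}{\otimes}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[The exactness constant of the trace class]{The exactness constant of the trace class, optimal liftings, and decomposable norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We determine the exactness constant of the dual of every finite-dimensional injective operator space. For the $n\times n$ trace class the value is $n^2/(2\sqrt{n^2-1})$. More generally, for the dual of a $C^*$-algebra of dimension $N\geq2$ it is $N/(2\sqrt{N-1})$, whatever the sizes of the matrix blocks. The same number is the best constant for lifting complete contractions defined on the algebra, and for comparing the decomposable and completely bounded norms of maps defined on it. For sums of rectangular blocks the answer is given by an explicit concave optimization problem. The upper bound comes from a linear pencil in Cuntz--Toeplitz isometries, and the lower bound from an amalgamated free product of finite-dimensional algebras.
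\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional Banach space embeds almost isometrically into some $\ell^\infty_d$, but a finite-dimensional operator space may lie far from every subspace of a matrix algebra. Pisier \cite{P95} measured this by the \emph{exactness constant}
$$\ex(E)=\inf\{d_{cb}(E,F)\mid F\subseteq M_d,\ d\geq1\}.$$
His basic non-exact examples were $\ell^1_n$, with its maximal structure, and the trace class $T_n=M_n^*$. For $n\geq 3$ both have exactness constant at least $n/(2\sqrt{n-1})>1$ (see also \cite[\S14.5]{ER}). For $\ell^1_n$ this bound is attained, by a short argument with Fell's absorption principle. For $T_n$ it is far from the general upper bound $\sqrt{\dim T_n}=n$. Random matrix estimates in the manner of \cite{JP} give the order of growth, but we know of no determination of $\ex(T_n)$ for any $n\geq2$.

Two other best constants are tied to this one. By Ozawa's work \cite{Oz}, $\ex(Z^*)$ is the price of lifting complete contractions from $Z$ to quotient $C^*$-algebras. Earlier, Haagerup \cite{Ha} had found maps from $\ell^\infty_n$ into a free group factor whose decomposable norm exceeds their completely bounded norm by the factor $n/(2\sqrt{n-1})$. The qualitative conflict between exactness and lifting is now well understood for $C^*$-algebras (see \cite{Roy} and its references). Our concern is the quantitative problem in finite dimensions.

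We solve it for all finite-dimensional injective operator spaces. By Smith's theorem \cite{Sm}, these are the $\ell^\infty$-direct sums of rectangular matrix spaces
\begin{equation}\label{e:Z} Z=M_{n_1,m_1}\oplus\cdots\oplus M_{n_r,m_r}.\end{equation}
For $s,t\in[0,1]$ put
$$\phi(s,t)=\sqrt{s(1-t)}+\sqrt{t(1-s)},$$
and define
\begin{gather*}
\Delta(Z)=\Big\{(s,t)\in[0,1]^r\times[0,1]^r\ \Big|\ \sum_k m_k^2s_k\leq1,\ \sum_k n_k^2t_k\leq1\Big\},\\
c(Z)=\max_{(s,t)\in\Delta(Z)}\ \min_{1\leq k\leq r}\phi(s_k,t_k).
\end{gather*}

\begin{thm}\label{t:main} For every $Z$ as in \eqref{e:Z}, we have $\ex(Z^*)=1/c(Z)$.
\end{thm}

For $C^*$-algebras the optimization can be carried out explicitly, and only the dimension survives.

\begin{thm}\label{t:cstar} Let $Z$ be a $C^*$-algebra of finite dimension $N\geq2$. Each of the following numbers equals $N/(2\sqrt{N-1})$:
\begin{enumerate}
\item the exactness constant of $Z^*$;
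\item the infimum of those $\lambda$ for which every complete contraction from $Z$ into a quotient $C^*$-algebra $B/J$ lifts to a map $Z\to B$ of completely bounded norm at most $\lambda$;
\item the least $\lambda$ such that $\norm{a}_{dec}\leq\lambda\norm{a}_{cb}$ for every linear map $a$ from $Z$ into a unital $C^*$-algebra.
\end{enumerate}
In particular, $\ex(T_n)=n^2/(2\sqrt{n^2-1})$ for $n\geq2$.
\end{thm}

Thus $T_n$ has the same exactness constant as $\ell^1_{n^2}$. We claim no novelty for commutative $Z$. For the rectangular trace class $T_{n,m}=M_{n,m}^*$ we obtain
$$\ex(T_{n,m})=\frac{nm}{\sqrt{n^2-1}+\sqrt{m^2-1}},\qquad n,m\geq2.$$
We also list the spaces $Z$ with $\ex(Z^*)=1$, and show that all others satisfy $\ex(Z^*)\geq3/(2\sqrt2)$.

For the upper bound, we write down one linear pencil in Cuntz--Toeplitz isometries, and show that its representations compress to $c(Z)$ times an arbitrary complete contraction on $Z^*$. For the lower bound, we use Pisier's method of testing exactness against a tracial ultraproduct \cite{P95}. The norm of our test element is estimated by sorting reduced words according to their first letter, a device familiar from \cite{AO,HP} (see \cite{Leh} for related exact formulas). When the blocks of $Z$ have different shapes, they cannot all be represented by unitaries between one pair of finite-dimensional spaces. We overcome this by spreading the test element over a F\o lner box in $\mathbb{Z}^r$. The two bounds then meet by the minimax theorem.

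Section \ref{s:prelim} fixes notation and records the results that we quote. Sections \ref{s:upper} and \ref{s:lower} prove the two inequalities in Theorem \ref{t:main}. Section \ref{s:values} computes $c(Z)$ in the main cases, and Section \ref{s:dec} treats liftings and decomposable norms. We close with some questions.

\section{Preliminaries}\label{s:prelim}

Our references for operator spaces are \cite{ER,Pbook}. Throughout, $Z$ is as in \eqref{e:Z}.

\subsection{Systems} Let $(\ep^k_{ij})$ be the basis of $Z^*$ dual to the matrix units $(e^k_{ij})$ of $Z$.

\begin{defn} Let $H,K$ be Hilbert spaces. A \emph{system} on $(H,K)$ is a family $u=(u^k_{ij})$ in $\mc{B}(H,K)$ such that each matrix
$$u^k=[u^k_{ij}]:\C^{m_k}\ten H\to\C^{n_k}\ten K,\qquad 1\leq k\leq r,$$
is a contraction.
\end{defn}

Since $\mc{CB}(Z^*,\mc{B}(H,K))=Z\ten_{\min}\mc{B}(H,K)$, the systems are exactly the families for which $\ep^k_{ij}\mapsto u^k_{ij}$ is completely contractive. Hence, for a family $a=(a^k_{ij})$ in a $C^*$-algebra $B$,
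\begin{equation}\label{e:norm}
\norm{a}:=\Big\|\sum_{k,i,j}a^k_{ij}\ten\ep^k_{ij}\Big\|_{B\ten_{\min}Z^*}=\sup_u\Big\|\sum_{k,i,j}a^k_{ij}\ten u^k_{ij}\Big\|,
\end{equation}
where $u$ runs over all systems. This is also the completely bounded norm of the map $Z\to B$, $e^k_{ij}\mapsto a^k_{ij}$. Note that the entrywise complex conjugate of a system is a system.

\subsection{Row contractions} For $d\geq2$, let $\mc{T}_d$ be the universal $C^*$-algebra generated by isometries $S_1,\dots,S_d$ with orthogonal ranges. It is an extension of the Cuntz algebra $\mc{O}_d$ by the compact operators, and is therefore nuclear \cite{Cu}. Recall that a finite-dimensional subspace of a nuclear $C^*$-algebra has exactness constant $1$.

A \emph{row contraction} on $\mc{L}$ is a contraction $T=[T_1\ \cdots\ T_d]:\C^d\ten\mc{L}\to\mc{L}$. We need the following form of the dilation theorem of Frazho, Bunce and Popescu \cite{Fr,Bu,Po}.

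\begin{lem}\label{l:dil} Let $T$ be a row contraction on $\mc{L}$. There is a representation $\sigma$ of $\mc{T}_d$ on a Hilbert space $\widehat{\mc{L}}\supseteq\mc{L}$ such that each $T_e$ is the compression of $\sigma(S_e)$ to $\mc{L}$. Any representation of a $C^*$-algebra on $\mc{L}$ which commutes with all the $T_e$ extends to a representation on $\widehat{\mc{L}}$ which commutes with $\sigma$.
\end{lem}

\begin{proof} Let $\mc{F}$ be the full Fock space over $\C^d$, with vacuum $\Omega$ and creation operators $\ell_e$. Let $(\delta_e)$ be the standard basis of $\C^d$. On $\widehat{\mc{L}}=\mc{L}\oplus(\mc{F}\ten\C^d\ten\mc{L})$, the formula
$$\sigma(S_e)(x\oplus y)=T_ex\oplus\big(\Omega\ten(1-T^*T)^{1/2}(\delta_e\ten x)+(\ell_e\ten1)y\big)$$
defines isometries with orthogonal ranges. A representation $\pi$ as in the statement extends as $\pi\oplus(1\ten1\ten\pi)$.
\end{proof}

\subsection{Amalgamated free products}\label{ss:free} Let $B_1,B_2$ be finite-dimensional $C^*$-algebras with a common unital subalgebra $D$, and with faithful tracial states that agree on $D$. Let $(\mc{M},\tau)=B_1*_DB_2$ be the tracial von Neumann algebraic amalgamated free product, and let $\mathbb{E}$ be the trace-preserving expectation onto $D$.

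The space $L^2(\mc{M})$ is the orthogonal sum of $L^2(D)$, the closed span of the reduced words beginning in $B_1\ominus D$, and the closed span of those beginning in $B_2\ominus D$. Let $F_1$ project onto the first two summands, and let $F_2$ project onto the first and third. These projections commute with the left action of $D$, and
\begin{equation}\label{e:F}
1-F_1\leq F_2,\qquad F_1bF_1=\mathbb{E}(b)F_1\ \ (b\in B_2),\qquad F_2bF_2=\mathbb{E}(b)F_2\ \ (b\in B_1).
\end{equation}

Call a tracial von Neumann algebra \emph{embeddable} if it admits a trace-preserving embedding into a tracial ultraproduct of matrix algebras. Brown, Dykema and Jung \cite[Corollary 4.5]{BDJ} proved that a free product of two embeddable algebras with separable preduals, amalgamated over a hyperfinite subalgebra, is embeddable. In particular, $\mc{M}$ is embeddable.

\subsection{The function $\phi$} The function $\phi$ is concave on $[0,1]^2$, being a sum of two geometric means of non-negative affine functions. Moreover,
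$$\phi(\sin^2\alpha,\sin^2\beta)=\sin(\alpha+\beta),\qquad\alpha,\beta\in[0,\pi/2].$$
So $\phi\leq1$, with equality when $s+t=1$, and $\phi$ increases in each variable on the triangle $s+t\leq1$. Clearly $c(Z)>0$. Since $\Delta(Z)$ is compact and convex, the minimax theorem provides a probability vector $(\gamma_1,\dots,\gamma_r)$ such that
\begin{equation}\label{e:minimax}
\sum_k\gamma_k\phi(s_k,t_k)\leq c(Z),\qquad(s,t)\in\Delta(Z).
\end{equation}
We fix such a vector for the rest of the paper.

\section{A Toeplitz Model}\label{s:upper}

Put $m_0=n_0=1$, and let
$$R=\bigoplus_{l=0}^r\C^{m_l},\qquad L=\bigoplus_{l=0}^r\C^{n_l},$$
with standard bases $(\rho^l_j)$ and $(\lambda^l_i)$. For $1\leq k\leq r$ consider the unit vectors
$$\alpha_k=m_k^{-1/2}\sum_je_j\ten\rho^k_j\in\C^{m_k}\ten R,\qquad\beta_k=n_k^{-1/2}\sum_ie_i\ten\lambda^k_i\in\C^{n_k}\ten L.$$
Let $\mc{A}_k=\alpha_k^\perp$ and $\mc{B}_k=\beta_k^\perp$ be their orthogonal complements in these spaces. Identify $\bigoplus_{k=1}^r(\mc{A}_k\oplus\mc{B}_k)$ with $\C^d$, noting that $d\geq2$.

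Given a row contraction $T:\C^d\ten\mc{L}\to\mc{L}$, denote its restrictions to $\mc{A}_k\ten\mc{L}$ and $\mc{B}_k\ten\mc{L}$ by $T'_k$ and $T''_k$. Define
$$w^k(T):\C^{m_k}\ten R\ten\mc{L}\to\C^{n_k}\ten L\ten\mc{L}$$
by
\begin{equation}\label{e:w}
w^k(T)(\zeta+\alpha_k\ten x)=\beta_k\ten T_k'\zeta+(T_k'')^*x,\qquad\zeta\in\mc{A}_k\ten\mc{L},\ x\in\mc{L}.
\end{equation}
This operator is the direct sum of the contractions $T_k'$ and $(T_k'')^*$. Hence its entries $w^k_{ij}(T)$ form a system on $(R\ten\mc{L},L\ten\mc{L})$. Each entry is a linear combination of the $T_e$ and the $T_e^*$, with coefficients in $\mc{B}(R,L)$ that do not depend on $T$. In particular, the row $S=[S_1\ \cdots\ S_d]$ gives a system $w(S)$ in the corner $\mc{B}(R,L)\ten\mc{T}_d$ of the nuclear $C^*$-algebra $\mc{B}(R\oplus L)\ten\mc{T}_d$.

\begin{prop}\label{p:compress} Let $u$ be a system on $(H,K)$. There are a row contraction $T$ on $\mc{L}=(R\ten H)\oplus(L\ten K)$ and isometries $V:H\to R\ten\mc{L}$ and $W:K\to L\ten\mc{L}$ such that
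$$W^*w^k_{ij}(T)V=c(Z)\,u^k_{ij}\qquad\text{for all }k,i,j.$$
If $H=K$ and the $u^k_{ij}$ commute with a $*$-representation $\pi$, then $T$, $V$ and $W$ intertwine the corresponding amplifications of $\pi$.
\end{prop}

\begin{proof} Choose $(s,t)\in\Delta(Z)$ with $\phi(s_k,t_k)\geq c(Z)$ for all $k$. Multiplying $u^k$ by $c(Z)/\phi(s_k,t_k)$ gives another system. It therefore suffices to obtain the required identity with $\phi(s_k,t_k)$ in place of $c(Z)$.

Put $s_0=1-\sum_{k\geq1}m_k^2s_k$ and $t_0=1-\sum_{k\geq1}n_k^2t_k$. The formulas
$$V\xi=\sum_{l=0}^r\sqrt{m_ls_l}\sum_j\rho^l_j\ten(\rho^l_j\ten\xi),\qquad W\eta=\sum_{l=0}^r\sqrt{n_lt_l}\sum_i\lambda^l_i\ten(\lambda^l_i\ten\eta)$$
define isometries, because $\sum_{l\geq0} m_l^2s_l=\sum_{l\geq0} n_l^2t_l=1$. Identify $X_k=\C^{m_k}\ten H$ and $Y_k=\C^{n_k}\ten K$ with subspaces of $\mc{L}$ through $e_j\mapsto\rho^k_j$ and $e_i\mapsto\lambda^k_i$. These $2r$ subspaces are mutually orthogonal.

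For $x=e_j\ten\xi\in X_k$, the component of $(1\ten V)x=e_j\ten V\xi$ in $\alpha_k\ten\mc{L}$ is
$$\alpha_k\ten m_k^{-1/2}\sqrt{m_ks_k}\,(\rho^k_j\ten\xi)=\sqrt{s_k}\,\alpha_k\ten x.$$
The same computation applies to $W$. As $1\ten V$ and $1\ten W$ are isometries, we can write
\begin{align*}
(1\ten V)x&=\sqrt{s_k}\,\alpha_k\ten x+\sqrt{1-s_k}\,C_kx,&&x\in X_k,\\
(1\ten W)y&=\sqrt{t_k}\,\beta_k\ten y+\sqrt{1-t_k}\,D_ky,&&y\in Y_k,
\end{align*}
with isometries $C_k:X_k\to\mc{A}_k\ten\mc{L}$ and $D_k:Y_k\to\mc{B}_k\ten\mc{L}$. (If $s_k=1$ we take $C_k=0$ instead, and if $t_k=1$ we take $D_k=0$.)

Now define $T$ by
$$T_k'=u^kC_k^*:\mc{A}_k\ten\mc{L}\to Y_k,\qquad T_k''=(u^k)^*D_k^*:\mc{B}_k\ten\mc{L}\to X_k.$$
These contractions have mutually orthogonal ranges, so $T$ is a row contraction. By \eqref{e:w},
$$w^k(T)(1\ten V)x=\sqrt{1-s_k}\,\beta_k\ten u^kx+\sqrt{s_k}\,D_ku^kx.$$
Taking the inner product with $(1\ten W)y$ gives
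$$\big(\sqrt{(1-s_k)t_k}+\sqrt{s_k(1-t_k)}\big)\la u^kx,y\ra=\phi(s_k,t_k)\la u^kx,y\ra,$$
as required. The last assertion holds because $V$, $W$, $C_k$ and $D_k$ are amplifications of scalar matrices when $H=K$.
\end{proof}

\begin{cor}\label{c:upper} We have $\ex(Z^*)\leq1/c(Z)$.
\end{cor}

\begin{proof} The map $v:\ep^k_{ij}\mapsto w^k_{ij}(S)$ is a complete contraction of $Z^*$ into a nuclear $C^*$-algebra. Let $a=(a^k_{ij})$ be a family of matrices, let $u$ be a system, and choose $T$ as in Proposition \ref{p:compress}. Since $w(T)$ is linear in the $T_e$ and $T_e^*$, Lemma \ref{l:dil} shows that it is a compression of $w(\sigma(S))$. Therefore
$$c(Z)\Big\|\sum a^k_{ij}\ten u^k_{ij}\Big\|\leq\Big\|\sum a^k_{ij}\ten w^k_{ij}(T)\Big\|\leq\Big\|\sum a^k_{ij}\ten w^k_{ij}(S)\Big\|.$$
By \eqref{e:norm}, $v$ is injective with $\norm{v^{-1}}_{cb}\leq1/c(Z)$. Its range has exactness constant $1$.
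\end{proof}

\section{A Free Product Model}\label{s:lower}

We begin with the test for exactness. The argument is essentially that of \cite{P95}, and we give it in the form needed here.

\begin{lem}\label{l:test} Let $(\mc{M},\tau)$ be embeddable, let $a=(a^k_{ij})$ be a family in $\mc{M}$, and let $u$ be a system with entries in $\mc{M}$. For all $z,z'\in\mc{M}$,
$$\Big|\sum_{k,i,j}\tau\big(a^k_{ij}\,z\,(u^k_{ij})^*z'\big)\Big|\leq\ex(Z^*)\,\norm{a}\,\norm{z}_2\norm{z'}_2.$$
\end{lem}

\begin{proof} Write $\mc{M}\subseteq B/J$, where $B$ is a product of matrix algebras and $J$ consists of the families whose $2$-norms tend to zero along an ultrafilter. Let $v$ be an isomorphism of $Z^*$ onto a subspace of some $M_p$, with $\norm{v}_{cb}\leq1$, and let $\delta>0$.

Choose lifts $\tilde a^k_{ij}\in B$ and an approximate unit $(h_\nu)$ of $J$. Since $(h_\nu\ten1)$ is an approximate unit of $J\ten M_p$,
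$$\lim_\nu\Big\|\sum\tilde a^k_{ij}(1-h_\nu)\ten v(\ep^k_{ij})\Big\|=\Big\|\sum a^k_{ij}\ten v(\ep^k_{ij})\Big\|\leq\norm{a}.$$
After replacing the lifts by $\tilde a^k_{ij}(1-h_\nu)$ for a suitable $\nu$, we thus have
$$\norm{\tilde a}\leq\norm{v^{-1}}_{cb}(\norm{a}+\delta).$$
Lift each $u^k$ to a contraction $\tilde u^k\in M_{n_k,m_k}(B)$, and lift $z$ and $z'$ arbitrarily.

In each coordinate of $B$, the map $x\mapsto\sum\tilde a^k_{ij}\,x\,(\tilde u^k_{ij})^*$ on Hilbert--Schmidt matrices is unitarily equivalent to $\sum\tilde a^k_{ij}\ten\overline{\tilde u^k_{ij}}$. By \eqref{e:norm} its norm is at most $\norm{\tilde a}$. Apply it to $\tilde z$, pair with $\tilde z'$, and pass to the limit along the ultrafilter. The lemma follows on letting $\delta\to0$ and taking the infimum over $v$.
\end{proof}

\subsection{The construction} Fix an integer $q\geq2$. We form a bipartite graph whose left and right vertex sets are two copies of the box $\{0,\dots,q-1\}^r$. Let $\delta_1,\dots,\delta_r$ be the standard basis of $\mathbb{Z}^r$. A right vertex $y$ and a left vertex $x$ are joined by an edge of \emph{type} $k$ if $x=y+\delta_k$. We discard isolated vertices. The set $\mc{E}_k$ of edges of type $k$ has $(q-1)q^{r-1}$ elements, and each vertex meets at most one of them. For $e\in\mc{E}_k$ write $n_e=n_k$ and $m_e=m_k$. Set
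$$B_1=\bigoplus_{x\text{ left}}\mc{B}\Big(\bigoplus_{e\ni x}\C^{n_e}\Big),\qquad B_2=\bigoplus_{y\text{ right}}\mc{B}\Big(\bigoplus_{e\ni y}\C^{m_e}\Big).$$
In either algebra let $p_e$ be the projection onto the summand indexed by $e$. The $p_e$ span a common unital subalgebra $D$.

Choose a minimal projection $p_x$ in the block of $B_1$ indexed by $x$, and a minimal projection $p_y$ in the block of $B_2$ indexed by $y$. Define traces on $B_1$ and $B_2$ by
$$\tau(p_x)=\kappa\prod_k(m_k/n_k)^{x_k},\qquad\tau(p_y)=\kappa\prod_k(m_k/n_k)^{y_k},$$
where $\kappa>0$. For every edge $e$ with endpoints $x$ and $y$,
\begin{equation}\label{e:trace} n_e\tau(p_x)=m_e\tau(p_y).\end{equation}
So the two traces agree on $D$, and we choose $\kappa$ to make them states. Let $\mc{M}=B_1*_DB_2$, with $\mathbb{E}$, $F_1$ and $F_2$ as in \S\ref{ss:free}.

For such an edge $e$, pick partial isometries $f^e_1,\dots,f^e_{n_e}\in B_1$ and $g^e_1,\dots,g^e_{m_e}\in B_2$ with
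$$(f^e_i)^*f^e_{i'}=\delta_{ii'}p_x,\qquad(g^e_j)^*g^e_{j'}=\delta_{jj'}p_y,\qquad\sum_if^e_i(f^e_i)^*=p_e=\sum_jg^e_j(g^e_j)^*.$$
Put
$$f^k_i=\sum_{e\in\mc{E}_k}f^e_i,\qquad g^k_j=\sum_{e\in\mc{E}_k}g^e_j,\qquad b^k_{ij}=(f^k_i)^*g^k_j=\sum_{e\in\mc{E}_k}(f^e_i)^*g^e_j.$$
The rows $[f^k_i]_i$ and $[g^k_j]_j$ are partial isometries, so $b=(b^k_{ij})$ is a system in $\mc{M}$. Our test family is
\begin{equation}\label{e:a} a^k_{ij}=\frac{\gamma_k}{\sqrt{n_km_k}}\,b^k_{ij},\end{equation}
with $\gamma$ as in \eqref{e:minimax}.

\subsection{The two estimates}

\begin{prop}\label{p:small} The family \eqref{e:a} satisfies $\norm{a}\leq c(Z)$.
\end{prop}

\begin{proof} For each edge $e$, consider the self-adjoint operator
$$P_e=m_e\sum_j(g^e_j)^*F_1g^e_j$$
on $L^2(\mc{M})$. We have $\mathbb{E}(g^e_j(g^{e'}_{j'})^*)=\delta_{ee'}\delta_{jj'}\,p_e/m_e$. Hence \eqref{e:F} gives
$$P_eP_{e'}=m_em_{e'}\sum_{j,j'}(g^e_j)^*\,\mathbb{E}\big(g^e_j(g^{e'}_{j'})^*\big)F_1\,g^{e'}_{j'}=\delta_{ee'}P_e.$$
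Thus the $P_e$ are mutually orthogonal projections. In the same way, so are the operators
$$Q_e=n_e\sum_i(f^e_i)^*F_2f^e_i.$$

Let $u$ be a system on $(H,K)$, and let $\xi\in L^2(\mc{M})\ten H$ and $\eta\in L^2(\mc{M})\ten K$ be unit vectors. The vectors
$$\xi_k=m_k^{-1/2}\sum_je_j\ten(g^k_j\ten1)\xi,\qquad\eta_k=n_k^{-1/2}\sum_ie_i\ten(f^k_i\ten1)\eta$$
have norm at most $1$. If $\hat u^k$ denotes the contraction $[1\ten u^k_{ij}]$, then
\begin{equation}\label{e:pair}
\Big\la\sum_{k,i,j}(a^k_{ij}\ten u^k_{ij})\xi,\eta\Big\ra=\sum_k\gamma_k\la\hat u^k\xi_k,\eta_k\ra.
\end{equation}

Let operators on $L^2(\mc{M})$ act on the corresponding tensor leg, and put
$$s_k=\norm{F_1\xi_k}^2,\qquad t_k=\norm{(1-F_1)\eta_k}^2.$$
The projections $F_1$ and $F_2$ commute with the mutually orthogonal projections $p_e$, so terms involving two distinct edges vanish. Using also $1-F_1\leq F_2$, we find
$$m_k^2s_k=\sum_{e\in\mc{E}_k}\la P_e\xi,\xi\ra,\qquad n_k^2t_k\leq\sum_{e\in\mc{E}_k}\la Q_e\eta,\eta\ra.$$
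Summing over $k$ shows that $(s,t)\in\Delta(Z)$. Finally, $\hat u^k$ commutes with $F_1$, and so
$$|\la\hat u^k\xi_k,\eta_k\ra|\leq\norm{F_1\xi_k}\,\norm{F_1\eta_k}+\norm{(1-F_1)\xi_k}\,\norm{(1-F_1)\eta_k}\leq\phi(s_k,t_k).$$
By \eqref{e:minimax}, the modulus of \eqref{e:pair} is at most $c(Z)$. Now apply \eqref{e:norm}.
\end{proof}

\begin{prop}\label{p:large} There are positive $z,z'\in\mc{M}$ with $\norm{z}_2,\norm{z'}_2\leq1$ and
$$\sum_{k,i,j}\tau\big(a^k_{ij}\,z\,(b^k_{ij})^*z'\big)=1-\frac1q.$$
\end{prop}

\begin{proof} Take
$$z=\sum_{y\text{ right}}\frac{p_y}{\sqrt{q^r\tau(p_y)}},\qquad z'=\sum_{x\text{ left}}\frac{p_x}{\sqrt{q^r\tau(p_x)}}.$$
Each is a sum of at most $q^r$ orthogonal terms of $2$-norm $q^{-r/2}$. Distinct edges of type $k$ have distinct endpoints, so $\sum_{i,j}\tau(b^k_{ij}z(b^k_{ij})^*z')$ is a sum of contributions from single edges. If $e\in\mc{E}_k$ has endpoints $x$ and $y$, then
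$$\sum_{i,j}(f^e_i)^*g^e_j(g^e_j)^*f^e_i=n_kp_x.$$
By \eqref{e:trace}, this edge contributes
$$\frac{n_k\tau(p_x)}{q^r\sqrt{\tau(p_x)\tau(p_y)}}=\frac{\sqrt{n_km_k}}{q^r}.$$
The sum in the statement is therefore $\sum_k\gamma_k|\mc{E}_k|q^{-r}=1-1/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}] The algebra $\mc{M}$ is embeddable. Lemma \ref{l:test}, applied with $u=b$, and Propositions \ref{p:small} and \ref{p:large} give
$$1-\frac1q\leq\ex(Z^*)\,c(Z).$$
Letting $q\to\infty$ yields $\ex(Z^*)\geq1/c(Z)$. The reverse inequality is Corollary \ref{c:upper}.
\end{proof}

\section{Explicit Values}\label{s:values}

When all the blocks have the same shape, the optimization problem has a closed solution.

\begin{prop}\label{p:shape} Suppose that $n_k/m_k$ does not depend on $k$, and that $P=\sum_kn_k^2$ and $Q=\sum_km_k^2$ are both at least $2$. Then
$$\ex(Z^*)=\frac{\sqrt{PQ}}{\sqrt{P-1}+\sqrt{Q-1}}.$$
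\end{prop}

\begin{proof} The choice $s_k=1/Q$, $t_k=1/P$ shows that $c(Z)\geq\phi(1/Q,1/P)$. Conversely, let $(s,t)\in\Delta(Z)$. The weights $\omega_k=m_k^2/Q=n_k^2/P$ sum to $1$, and
$$\sum_k\omega_ks_k\leq\frac1Q,\qquad\sum_k\omega_kt_k\leq\frac1P.$$
Since $\phi$ is concave, and increasing in each variable on $[0,1/2]^2$,
$$\min_k\phi(s_k,t_k)\leq\sum_k\omega_k\phi(s_k,t_k)\leq\phi\Big(\frac1Q,\frac1P\Big)=\frac{\sqrt{P-1}+\sqrt{Q-1}}{\sqrt{PQ}}.$$
Theorem \ref{t:main} completes the proof.
\end{proof}

For $r=1$ this is the formula for $\ex(T_{n,m})$ stated in the introduction. For a $C^*$-algebra of dimension $N$ we have $P=Q=N$, which proves Theorem \ref{t:cstar} (1). The denominator in Proposition \ref{p:shape} is the spectral radius of the $(P,Q)$-biregular tree.

In each dimension, no injective space does worse than the $C^*$-algebras.

\begin{cor} If $\dim Z=N\geq2$, then $\ex(Z^*)\leq N/(2\sqrt{N-1})$.
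\end{cor}

\begin{proof} Put $s_k=n_k/(m_kN)$ and $t_k=m_k/(n_kN)$. Then $(s,t)\in\Delta(Z)$, since $N=\sum_kn_km_k$. If $s_k+t_k>1$, decrease these two numbers until their sum is $1$, so that $\phi(s_k,t_k)=1$. Otherwise, put $\theta=s_k+t_k\in[2/N,1]$ and $p=s_kt_k=N^{-2}$. Then
$$\phi(s_k,t_k)^2=\theta-2p+2\sqrt{p(1-\theta+p)}.$$
The right side increases with $\theta$ for $\theta\leq1$, so it is at least its value $\phi(1/N,1/N)^2$ at $\theta=2/N$. Hence $c(Z)\geq2\sqrt{N-1}/N$.
\end{proof}

At the other end of the scale there is a gap.

\begin{cor} We have $\ex(Z^*)=1$ if and only if, up to the order of the summands, $Z$ is $M_{n,1}$, $M_{1,m}$ or $M_{n,1}\oplus M_{1,m}$ for some $n,m\geq1$. In every other case $\ex(Z^*)\geq3/(2\sqrt2)$, and this value is attained by $Z=\ell^\infty_3$.
\end{cor}

\begin{proof} For the listed spaces, take $(s_k,t_k)=(1,0)$ on the column block and $(s_k,t_k)=(0,1)$ on the row block. This gives $c(Z)=1$.

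Deleting a block, or decreasing some $n_k$ or $m_k$, can only increase $c(Z)$. By these operations, any space not on the list reduces to one of
$$\ell^\infty_3,\qquad M_2,\qquad M_{2,1}\oplus M_{2,1},\qquad M_{1,2}\oplus M_{1,2}.$$
By Proposition \ref{p:shape}, the values of $c$ for these spaces are $2\sqrt2/3$, $\sqrt3/2$, $(\sqrt7+1)/4$ and $(\sqrt7+1)/4$. The first is the largest.
\end{proof}

\section{Liftings and Decomposable Norms}\label{s:dec}

Ozawa proved that, for a finite-dimensional operator space $Z$, the optimal constant for lifting complete contractions $Z\to B/J$ equals $\ex(Z^*)$ \cite[Theorem 2.5]{Oz}. Theorem \ref{t:main} therefore has the following consequence, which contains Theorem \ref{t:cstar} (2).

\begin{cor} For $Z$ as in \eqref{e:Z}, the optimal constant for lifting complete contractions from $Z$ to quotient $C^*$-algebras is $1/c(Z)$.
\end{cor}

Now let $Z$ be a $C^*$-algebra, and let $a:Z\to B$ be a linear map into a unital $C^*$-algebra. Write $a^k_{ij}=a(e^k_{ij})$. By the theorem of Junge and Le Merdy on finite rank maps \cite{JL}, together with Pisier's description of the $\delta$-norm \cite[Chapter 12]{Pbook}, Haagerup's decomposable norm is given by
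\begin{equation}\label{e:dec}
\norm{a}_{dec}=\sup\Big\|\sum_{k,i,j}\pi(a^k_{ij})u^k_{ij}\Big\|.
\end{equation}
Here $\pi$ runs over the unital representations of $B$, and $u$ over the systems with entries in $\pi(B)'$.

\begin{proof}[Proof of Theorem \ref{t:cstar} (3)] We show that the best constant is $1/c(Z)$.

Let $\pi$ and $u$ be as in \eqref{e:dec}. The row contraction $T$ of Proposition \ref{p:compress} commutes with an amplification of $\pi$. By Lemma \ref{l:dil}, this amplification extends to a representation $\widehat\pi$ of $B$ commuting with a representation $\sigma$ of $\mc{T}_d$ that dilates $T$. Compressing twice, we obtain
$$c(Z)\Big\|\sum\pi(a^k_{ij})u^k_{ij}\Big\|\leq\Big\|\sum\big(1_L\ten\widehat\pi(a^k_{ij})\big)\,w^k_{ij}(\sigma(S))\Big\|.$$
Since $\mc{B}(R\oplus L)\ten\mc{T}_d$ is nuclear, the right side is at most
$$\Big\|\sum a^k_{ij}\ten w^k_{ij}(S)\Big\|_{\min}\leq\norm{a}_{cb}.$$
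Hence $\norm{a}_{dec}\leq\norm{a}_{cb}/c(Z)$.

For sharpness, take $B=\mc{M}$ and the map $a$ defined by \eqref{e:a}. Proposition \ref{p:small} says that $\norm{a}_{cb}\leq c(Z)$. Let $\pi$ be the left action of $\mc{M}$ on $L^2(\mc{M})$, and let $u^k_{ij}$ be right multiplication by $(b^k_{ij})^*$. This is the conjugate of the system $b$ by the modular conjugation, so it is a system in $\pi(\mc{M})'$. By \eqref{e:dec} and Proposition \ref{p:large}, $\norm{a}_{dec}\geq1-1/q$. Since $q$ is arbitrary, no smaller constant is possible.
\end{proof}

\section{Outlook}

Both of our models use the fact that the blocks of a system can be chosen independently. This fails for duals of proper subspaces of matrix algebras, the first example being $R_n+C_n$. It would be interesting to know whether their exactness constants are again given by a variational problem, and whether a Toeplitz model remains optimal. Our method also leaves open the exact value of $\ex(OH_n)$.

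A second question concerns matrix size. Corollary \ref{c:upper} produces an optimal embedding into an infinite-dimensional nuclear algebra. How large must $p$ be for $T_n$ to embed into $M_p$ with distortion at most $(1+\ep)\,n^2/(2\sqrt{n^2-1})$?

\end{document}
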